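\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bC}{\boldsymbol C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title[Monopole Fields and Higgs Zeros]{The Fields and Higgs Zeros of the Charge $2$ Monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

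\begin{abstract}
Braden and Enolski reconstructed the Higgs field of the charge $2$ $su(2)$ Euclidean monopole at generic points of space, and located its zeros numerically along one axis. We give closed formulae for the Higgs and gauge fields that hold at every point and for every charge. We prove that the charge $n$ monopoles whose Higgs field vanishes at a given point correspond bijectively to the base-point-free pencils of degree $n$. We deduce that a charge $2$ monopole has exactly two Higgs zeros, both nondegenerate, unless it is axially symmetric, when it has exactly one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two questions about the Higgs field $\Phi$ of an $su(2)$ Euclidean monopole: what is its value at a given point, and where does it vanish? For charge $2$, Braden and Enolski \cite{BE19} answered the first at generic points by carrying the ADHMN construction to its end. Along one axis they reduced the second to a transcendental equation, which they solved numerically. We shall replace their formulae by a short one that has no exceptional points and holds for every charge. We then determine the set of zeros in $\RR^3$ of every charge $2$ monopole.

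We rely on three established results, each stated in Section \ref{background}:
\begin{enumerate}[(i)]
\item Hitchin's description of the decaying solutions of the scattering equation in terms of the spectral curve \cite{H82,H83}.
\item Jarvis's theorem that every rational map arises by radial scattering from a monopole \cite{J}.
\item The classification of charge $2$ monopoles and their Nahm data \cite{BPP,Hu83,H83}.
\end{enumerate}

\subsection{Earlier Work}

\subsubsection{The fields}
The $\mathcal A_n$ ansatz of Atiyah and Ward \cite{AW,CFYG} expresses self-dual fields through determinants of contour integrals. It was adapted to monopoles by Ward \cite{W}, Prasad \cite{P} and Corrigan and Goddard \cite{CG}, and used by Hurtubise \cite{Hu85} to study the asymptotic Higgs field. Forg\'acs, Horv\'ath and Palla \cite{FHP82,FHP83} obtained separated monopoles by a soliton-theoretic ansatz.

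Within Nahm's construction \cite{N}, Brown, Panagopoulos and Prasad \cite{BPP} found the charge $2$ Higgs field on part of the axis joining the monopoles. Building on Ercolani and Sinha \cite{ES}, Braden and Enolski \cite{BE18} gave a procedure for recovering the fields from the Baker--Akhiezer function, and in \cite{BE19} they carried it out for charge $2$. Their main result writes $\Phi$ in terms of a Gram matrix and three further matrices, each a projected product of $4\times4$ matrices. It requires the four spectral lines through the point to be distinct, and so excludes the points of bitangency.

\subsubsection{The zeros}
The zeros for charge $2$ were first placed at $\pm kK(k)/2$ on the $x_1$-axis \cite{FHP82}, a value later regarded as an approximation \cite{FHP83}. Expansions for $k$ near $0$ and $1$ appear in \cite{BPP}. In \cite{BE19} the zeros are taken to lie on this axis and are found from plots.

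Topology fixes only the number of zeros counted with sign. Indeed the numerical work of Houghton and Sutcliffe \cite{HS,S} indicates that the tetrahedral charge $3$ monopole has five zeros, one of them an \emph{anti-zero}, of index opposite in sign to the total. We know of no earlier proof that this cannot happen for charge $2$, or that the zeros must lie on an axis.

\subsection{Overview and Principal Results}
We use the coordinates of \cite{BE19}. Put
\[
\by(\zeta)=\Big(\frac{1+\zeta^2}{2i},\ \frac{1-\zeta^2}2,\ -\zeta\Big),\qquad
\eta_{\bx}(\zeta)=2\,\by\cdot\bx .
\]
Dot products are always complex bilinear. After a rotation and a translation, a charge $2$ monopole has spectral curve
\begin{equation}\label{curve}
P(\zeta,\eta)=\eta^2+\frac{K^2}4\big(\zeta^4+2(k^2-k'^2)\zeta^2+1\big)=0,\qquad 0\le k<1 .
\end{equation}
Here $k'^2=1-k^2$, and $K,E$ are the complete elliptic integrals of modulus $k$. The case $k=0$ is axially symmetric about the $x_2$-axis. Let $\zeta_1,\dots,\zeta_4$ be the roots of $p(\zeta)=P(\zeta,\eta_{\bx}(\zeta))$, and set
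\begin{equation}\label{mu}
\mu_j=\int_{(k'+ik,\,0)}^{(\zeta_j,\,\eta_{\bx}(\zeta_j))}\gamma_\infty-x_3-(x_2+ix_1)\zeta_j,\qquad
\gamma_\infty=\frac{K^2}{4\eta}\Big(\zeta^2-\frac{2E-K}K\Big)d\zeta .
\end{equation}
Up to a constant these are the transcendents of \cite{BE19}. Our first result expresses the Higgs field through one complex vector field.

\begin{theorem}\label{thmA}
The vector field
\[
\bC(\bx)=\sum_{j=1}^4\frac{e^{2\mu_j}}{p'(\zeta_j)}\,\by(\zeta_j)
\]
extends real-analytically to $\RR^3$, and $\bC\cdot\bC$ vanishes nowhere. Let $\Sigma_{ij}=\frac12(\partial_iC_j+\partial_jC_i)$. At every point, each basis $\ba,\bb$ of the plane $\bC^\perp\subset\CC^3$ determines a frame in which
\begin{equation}\label{higgs2}
\Phi=\frac1{\bC\cdot(\ba\times\bb)}
\begin{pmatrix}\ba\cdot\Sigma\bb&-\ba\cdot\Sigma\ba\\ \bb\cdot\Sigma\bb&-\ba\cdot\Sigma\bb\end{pmatrix}.
\end{equation}
In particular
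\begin{equation}\label{norm2}
-\frac12\Tr\Phi^2=\frac{\bC\cdot(\Adj\Sigma)\,\bC}{(\bC\cdot\bC)^2}.
\end{equation}
\end{theorem}

This is the case $n=2$ of Theorem \ref{fields}, which gives the Higgs field, the gauge field and the unitary frames for every charge. The residues that enter are the potentials of the $\mathcal A_n$ ansatz, and that theorem is best viewed as a sharpened form of the ansatz. The two results on zeros that follow are, to our knowledge, without precedent.

Radial scattering from a point $\bx$ assigns to a charge $n$ monopole a rational map $R_{\bx}$ of degree $n$. A rational map of degree $n$, taken modulo $PSL(2,\CC)$ acting on its target, is the same thing as a \emph{base-point-free pencil} of degree $n$: a two-dimensional space of binary forms of degree $n$ with no common zero.

\begin{theorem}\label{thmB}
Fix $n\ge1$ and $\bx\in\RR^3$. Every base-point-free pencil of degree $n$ is the pencil of $R_{\bx}$ for a charge $n$ monopole with $\Phi(\bx)=0$, and this monopole is unique up to gauge equivalence. In particular, a monopole with $\Phi(\bx)=0$ is invariant under every rotation about $\bx$ that preserves its pencil.
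\end{theorem}

\begin{theorem}\label{thmC}
Consider the charge $2$ monopole with curve \eqref{curve}.
\begin{enumerate}[(i)]
\item If $0<k<1$, then $\Phi$ has exactly two zeros in $\RR^3$. They lie at $(\pm t_0,0,0)$ for some $t_0=t_0(k)>0$. Both are nondegenerate, and neither is an anti-zero.
\item If $k=0$, the origin is the only zero.
\end{enumerate}
\end{theorem}

Section \ref{secfields} derives the fields, and Section \ref{secpencil} proves Theorem \ref{thmB} by a convexity argument. Every pencil of degree $2$ is preserved by a half-turn, so for charge $2$ that theorem forces each zero onto an axis of symmetry. Section \ref{secaxes} shows that the Higgs field is monotone along the two relevant axes, and Section \ref{seczeros} completes the proof of Theorem \ref{thmC}. Two computations are deferred to the Appendices. No step uses numerical evidence.

\section{Background}\label{background}

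A monopole of charge $n\ge1$ is a smooth $su(2)$ solution of
\[
\nabla_i\Phi=\tfrac12\epsilon_{ijk}F_{jk},\qquad \nabla_i=\partial_i+A_i,
\]
with the boundary conditions of \cite{H82}. In particular $|\Phi|=1-n/2r+O(r^{-2})$, where $|\Phi|^2=-\frac12\Tr\Phi^2$. Since $|\Phi|^2$ is subharmonic, $|\Phi|\le1$. We write $\Phi=i\phi$, so that $\phi$ is Hermitian with eigenvalues $\pm|\Phi|$. For a positively oriented orthonormal frame $e_1,e_2,e_3$ the Bogomolny equation reads
\begin{equation}\label{bog}
F(e_1+ie_2,e_3)+\nabla_{e_1+ie_2}\phi=0,\qquad F(e_1,e_2)=i\nabla_{e_3}\phi .
\end{equation}

\subsection{Scattering and the Spectral Curve}
Along a ray $\bx+ru$, with $|u|=1$, the scattering equation
\[
(\nabla_u+\phi)v=0
\]
has a one-dimensional space of decaying solutions, and these satisfy $\log|v|=-r+o(r)$ \cite{H82}. Their values at $\bx$ form a line $R_{\bx}(u)\subset\CC^2$. The determinant of two solutions is constant and $|\Phi|\le1$, so every other solution satisfies $\log|v|=r+o(r)$.

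Put $w=x_2-ix_1$, so that $\eta_{\bx}=w-2x_3\zeta-\bar w\zeta^2$, and let
\[
\chi=x_3+\bar w\zeta=-\by'\cdot\bx .
\]
A prime on a polynomial denotes $d/d\zeta$. We label directions by $\zeta\in\PP^1$ through
\[
u_2-iu_1=\frac{2\zeta}{1+|\zeta|^2},\qquad u_3=\frac{1-|\zeta|^2}{1+|\zeta|^2}.
\]
Let $\Pi_d$ be the space of polynomials in $\zeta$ of degree at most $d$, regarded as sections of $\mathcal O(d)$, with $\Pi_{-1}=0$. For $a\in\Pi_n$ set $a^\star(\zeta)=\zeta^n\overline{a(-1/\bar\zeta)}$.

The spectral curve $\mathcal C\subset T\PP^1$ has an equation $P(\zeta,\eta)=0$, where $P$ is monic of degree $n$ in $\eta$ and the coefficient of $\eta^{n-j}$ lies in $\Pi_{2j}$. Hitchin's line bundle $L^2$ is trivial on $\mathcal C$. This means that there is a nowhere zero holomorphic function $\Lambda$ on $\mathcal C\cap\{\zeta\ne\infty\}$, unique up to a constant factor, such that $\Lambda e^{2\eta/\zeta}$ is regular and nonzero over $\zeta=\infty$. If $\mathcal C$ is smooth, then $\Lambda=\exp2\int\gamma$. Here $\gamma$ is the unique differential with imaginary periods whose only singularities are those of $-d(\eta/\zeta)$ over $\zeta=\infty$. For the curve \eqref{curve} we have $\gamma=\gamma_\infty$, with periods $0$ and $-i\pi$ \cite[\S3]{BE19}; when $k=0$ the same formula applies on each component.

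For each $\bx$ put
\[
p(\zeta)=P(\zeta,\eta_{\bx}(\zeta))\in\Pi_{2n},\qquad m=\Lambda(\zeta,\eta_{\bx}(\zeta))\,e^{-2\chi}.
\]
Since $-2\chi=2\eta_{\bx}/\zeta+2x_3-2w/\zeta$, the function $m$ is defined on the whole divisor $p=0$ in $\PP^1$, multiplicities included. For \eqref{curve} we have $m(\zeta_j)=e^{2\mu_j}$.

\begin{theorem}[Hitchin \cite{H82,H83}]\label{hitchin}
There are $\CC^2$-valued functions $s=s_+$ and $\tilde s=s_-$, smooth in $\bx$ and with components in $\Pi_n$, with the following properties.
\begin{enumerate}[(i)]
\item They satisfy
\begin{equation}\label{lax}
\begin{aligned}
(\nabla_3+\phi+2\zeta\nabla_w)s_\pm&=\pm s_\pm,\\
\big(2\nabla_{\bar w}-\zeta(\nabla_3-\phi)\big)s_\pm&=\pm\zeta s_\pm .
\end{aligned}
\end{equation}
\item For each $\bx$, the section $s$ has no zero on $\PP^1$ and spans $R_{\bx}(u(\zeta))$.
\item $\det(s,\tilde s)=p$, and $\tilde s=ms$ on the divisor $p=0$.
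\item If $s=(a,b)^T$ in an $SU(2)$ gauge, then $\tilde s=\lambda(-b^\star,a^\star)^T$ for a constant $\lambda$.
\end{enumerate}
\end{theorem}

This is Hitchin's description of the twistor bundle, written in coordinates. Parts (i) and (ii) say that the decaying solutions form a subbundle $L(-n)$, generated by $e^{-\chi}s$. Part (iv) identifies the conjugate subbundle $L^*(-n)$, generated by $e^{\chi}\tilde s$. Part (iii) says that the two meet along $\mathcal C$.

By (ii), $R_{\bx}$ is a rational map of degree $n$, and its pencil is spanned by the components of $s$. We need the existence half of Jarvis's correspondence.

\begin{theorem}[Jarvis \cite{J}]\label{jarvis}
Every rational map of degree $n$ is the map $R_{\boldsymbol 0}$ of some charge $n$ monopole in some $SU(2)$ gauge.
\end{theorem}

\subsection{Nahm Data for Charge $2$}
The monopole with curve \eqref{curve} has Nahm data $T_j=f_j\sigma_j/2i$ on $-1<z<1$, where
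\[
f_1=K\frac{\dn Kz}{\cn Kz},\qquad f_2=Kk'\frac{\sn Kz}{\cn Kz},\qquad f_3=\frac{Kk'}{\cn Kz};
\]
see \cite{BPP} and \cite[\S3]{BE19}. These satisfy $\dot f_1=f_2f_3$ and its cyclic permutations, together with
\begin{equation}\label{fsq}
f_1^2-f_2^2=K^2,\qquad f_3^2-f_2^2=K^2k'^2 .
\end{equation}
The functions $f_1,f_3$ are even and positive, $f_2$ is odd, and $f_j(1-\xi)=1/\xi+O(\xi)$.

Identify $\CC^2\otimes\CC^2$ with the $2\times2$ matrices, so that $\sigma_j\otimes1$ acts as $v\mapsto\sigma_jv$ and $1\otimes\sigma_j$ as $v\mapsto-v\sigma_j$. The Weyl equation becomes
\begin{equation}\label{weyl}
\mathcal Dv:=\dot v-\frac12\sum_jf_j\,\sigma_jv\sigma_j-(\bx\cdot\boldsymbol\sigma)v=0 .
\end{equation}
Let $\langle v,v'\rangle=\int_{-1}^1\Tr v^\dagger v'\,dz$. The ADHMN theorem \cite{N,H83} states that the square-integrable solutions form a two-dimensional space, and that in an orthonormal basis $v_1,v_2$ of this space
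\[
\phi_{ab}=\langle v_a,zv_b\rangle,\qquad (A_j)_{ab}=\langle v_a,\partial_jv_b\rangle .
\]

\section{Formulae for the Higgs and Gauge Fields}\label{secfields}

\subsection{Two Linear Functionals}
For $q\in\Pi_{2n-2}$ define
\[
\fc(q)=\sum\Res\frac{q\,m\,d\zeta}{p},
\]
where the sum runs over the zeros of $p$ in $\PP^1$. Locally in $\bx$ this is a sum of integrals over fixed small circles, taken with any local holomorphic extension of $\Lambda$ (or of $\Lambda e^{2\eta/\zeta}$, near $\zeta=\infty$). Hence $\fc(q)$ is real-analytic on all of $\RR^3$.

Let $\Omega$ be the set where $p$ has degree exactly $2n$. It is the complement of at most $n$ lines parallel to the $x_3$-axis. Extend $\Lambda$ from the affine curve to an entire function on $\CC^2$, and let $\oint$ denote $(2\pi i)^{-1}\int d\zeta$ over a large circle. On $\Omega$ we have $\fc(q)=\oint qm/p$, and this makes sense for polynomials of any degree. For $Q\in\Pi_{2n}$ put
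\begin{equation}\label{defd}
\fd(Q)=\oint Q\,\partial_w\Big(\frac mp\Big)+\frac1n\,\fc(Q') .
\end{equation}
As $\Lambda/P$ depends on $\bx$ only through $\eta_{\bx}$,
\begin{equation}\label{deriv}
\partial_j(m/p)=2y_j\,\partial_w(m/p)+2y_j'\,m/p .
\end{equation}
It follows that for $q\in\Pi_{2n-2}$
\begin{equation}\label{dglobal}
\fd(qy_j)=\frac12\,\partial_j\fc(q)+\frac1n\,\fc\big(q'y_j-(n-1)qy_j'\big).
\end{equation}
The last argument lies in $\Pi_{2n-2}$, and the products $qy_j$ span $\Pi_{2n}$. So $\fd$ also extends real-analytically to $\RR^3$. Finally define
\[
\mathcal V_{\bx}=\{a\in\Pi_n:\ \fc(qa)=0\text{ for all }q\in\Pi_{n-2}\},\qquad
\omega(a,b)=\frac1n\,\fc(a'b-ab').
\]
All of these objects are computed from the spectral curve alone.

\begin{theorem}\label{fields}
For a monopole of any charge $n$, the following hold at every point of $\RR^3$.
\begin{enumerate}[(a)]
\item $\mathcal V_{\bx}$ is the pencil of $R_{\bx}$. Each basis $a,b$ of it with $\omega(a,b)=1$ determines a unimodular frame in which $s=(a,b)^T$.
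\item In this frame
\begin{equation}\label{higgsn}
\Phi=i\begin{pmatrix}\fd(ab)&-\fd(a^2)\\ \fd(b^2)&-\fd(ab)\end{pmatrix},\qquad
|\Phi|^2=\fd(ab)^2-\fd(a^2)\,\fd(b^2).
\end{equation}
\item For $a\in\mathcal V_{\bx}$ there is a unique $\tilde a\in\Pi_n$ equal to $ma$ on the divisor $p=0$. We may scale $\Lambda$ so that $|m(\zeta)m(-1/\bar\zeta)|=1$ at the zeros of $p$. Then for any nonzero $a\in\mathcal V_{\bx}$ and $b=\tilde a^\star$, the basis $(a,b)/\sqrt{\omega(a,b)}$ gives an $SU(2)$ frame.
\item Choose the basis in (a) smoothly in $\bx$, and write $(a,b)^T=\sum s_j\zeta^j$. Put $\kappa=\fc(\zeta^{2n-2})$ and
\[
Y=\Big(s_n,\ \sum_{j<n}\fc(\zeta^{n-1+j})\,s_j\Big).
\]
Then $\det Y=1$, and
\begin{align*}
A_w&=Y\begin{pmatrix}0&\kappa+\frac12\partial_3\kappa\\0&0\end{pmatrix}Y^{-1}-(\partial_wY)Y^{-1},\\
A_3&=\phi+Y\begin{pmatrix}-1&-2\partial_{\bar w}\kappa\\0&1\end{pmatrix}Y^{-1}-(\partial_3Y)Y^{-1}.
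\end{align*}
In an $SU(2)$ frame the remaining component is $A_{\bar w}=-A_w^\dagger$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) and (b) here, and (c) and (d) in Appendix \ref{appgauge}. For a column vector $v$ let $v^\vee$ be the row vector $\det(v,\cdot)$. The matrix $S=(s,\tilde s)$ has determinant $p$, and the rows of $S^{-1}$ are $-\tilde s^\vee/p$ and $s^\vee/p$. Write $s_n,\tilde s_n,p_{2n}$ for the coefficients of top degree.

(a) This statement concerns a single $\bx$ and is unaffected by a M\"obius change of the coordinate $\zeta$. So we may assume $p_{2n}\neq0$. Theorem \ref{hitchin}(iii) gives
\begin{equation}\label{swap}
\fc(qs)=\oint q\,\tilde s/p
\end{equation}
for every polynomial $q$. This vanishes for $q\in\Pi_{n-2}$, so the components $a,b$ of $s$ lie in $\mathcal V_{\bx}$. It also gives
\[
\fc(a'b-ab')=\oint\frac{\det(s',\tilde s)}p=n\,\frac{\det(s_n,\tilde s_n)}{p_{2n}}=n .
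\]
Thus $\omega(a,b)=1$, and $a,b$ are independent.

Conversely, let $h\in\mathcal V_{\bx}$, and let $\tilde h\in\Pi_{2n-1}$ be the remainder of $mh$ modulo $p$. The conditions $\oint q\tilde h/p=0$ for $q\in\Pi_{n-2}$ say that $\tilde h\in\Pi_n$. Now
\[
(h,\tilde h)S^{-1}=(\tilde h\,s^\vee-h\,\tilde s^\vee)/p .
\]
The numerator is divisible by $p$ and has degree at most $2n$, so this row vector is constant. Hence $h$ is a combination of $a$ and $b$. Any two bases with $\omega=1$ differ by an element of $SL(2,\CC)$, which is a change of frame.

(b) By continuity we may work on $\Omega$. Divide the second equation of \eqref{lax} by $\zeta$ and add it to the first. This gives
\[
\phi+\zeta\,(\nabla_wS)S^{-1}+\zeta^{-1}(\nabla_{\bar w}S)S^{-1}=N,\qquad
N:=S\sigma_3S^{-1}=-\frac{s\tilde s^\vee+\tilde ss^\vee}p .
\]
The matrices $N$, $(\nabla_wS)S^{-1}$ and $(\nabla_{\bar w}S)S^{-1}$ are rational in $\zeta$ and regular at $\infty$. Letting $\zeta\to\infty$, we find
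\begin{equation}\label{step}
\phi=N(\infty)-\oint(\nabla_wS)S^{-1}.
\end{equation}
By \eqref{swap},
\[
\frac1n\,\fc\big((ss^\vee)'\big)=\frac1n\oint\frac{s'\tilde s^\vee+\tilde s\,s'^\vee}p=-N(\infty).
\]

For the second term of \eqref{step}, factorise
\[
S=S_0T,\qquad S_0=\Big(s,\ \frac{\tilde s-ms}p\Big),\qquad T=\begin{pmatrix}1&m\\0&p\end{pmatrix}.
\]
The matrix $S_0$ is entire in $\zeta$, smooth in $\bx$, and has determinant $1$. So $(\nabla_wS)S^{-1}$ differs by an entire function from
\[
S\,T^{-1}(\partial_wT)\,S^{-1}=\partial_w\Big(\frac mp\Big)\,ss^\vee+\frac{\partial_wp}{p^2}\,\tilde ss^\vee .
\]
Since $\partial_wp\in\Pi_{2n-2}$, the last term is $O(\zeta^{-2})$ and contributes nothing to $\oint$. Comparing with \eqref{defd} gives $\phi=-\fd(ss^\vee)$. As $s^\vee=(-b,a)$ and $|\Phi|^2=\det\Phi$, this is \eqref{higgsn}.
\end{proof}

\subsection{Charge $2$: Proof of Theorem \ref{thmA}}
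Here $\bC=\fc(\by)$, which is real-analytic, and
\[
\mathcal V_{\bx}=\{\ba\cdot\by:\ \ba\cdot\bC=0\}.
\]
From $\by'\times\by=i\by$ we obtain
\[
\omega(\ba\cdot\by,\bb\cdot\by)=\frac i2\,\bC\cdot(\ba\times\bb).
\]
For a basis of $\bC^\perp$ this is nonzero, and $\ba\times\bb$ is a multiple of $\bC$. Hence $\bC\cdot\bC\ne0$. Next, \eqref{dglobal} reads
\[
\fd(y_jy_l)=\frac12\,\partial_lC_j+\frac i2\,\epsilon_{jlr}C_r .
\]
The symmetric and antisymmetric parts of this equation are
\begin{equation}\label{beltrami}
\fd(y_jy_l)=\tfrac12\Sigma_{jl},\qquad \operatorname{curl}\bC=2i\bC .
\end{equation}
Rescaling the basis so that $\omega=1$ and applying \eqref{higgsn} gives \eqref{higgs2}. The identity
\[
(\ba\cdot\Sigma\ba)(\bb\cdot\Sigma\bb)-(\ba\cdot\Sigma\bb)^2=(\ba\times\bb)\cdot(\Adj\Sigma)(\ba\times\bb)
\]
then gives \eqref{norm2}. \qed

\subsection{Comparison with Known Results}
By \eqref{beltrami}, $\Tr\Sigma=0$ and $\bC$ satisfies $\sum_j\partial_j^2\bC=4\bC$. With these relations \eqref{norm2} may be rewritten as
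\[
|\Phi|^2=1-\frac14\sum_j\partial_j^2\log(\bC\cdot\bC),
\]
which has the form of Prasad's superposition formula \cite{P}. The energy density is the Laplacian of $|\Phi|^2$ \cite{W}.

At the origin, for $k>0$, the roots are the branch points. We have $m=1$ at $k'\pm ik$ and $m=-1$ at $-k'\pm ik$. Evaluating the residues gives
\[
\bC=\Big(0,-\frac2{K^2k'},0\Big),\qquad \Sigma_{11}=\Sigma_{33}=0,\qquad
\Sigma_{13}=\frac{2i\big(K(1+k'^2)-2E\big)}{K^3k^2k'} .
\]
So \eqref{norm2} returns the value $\big(K(1+k'^2)-2E\big)^2/K^2k^4$ of \cite{BPP,BE19}.

\section{Higgs Zeros and Pencils}\label{secpencil}

We now prove Theorem \ref{thmB}, taking $\bx=\boldsymbol 0$. The statement resembles the theorem of Kempf and Ness \cite{KN}, with $\Phi(\boldsymbol0)$ in the role of a moment map for the action on the target of $R_{\boldsymbol0}$. A moment map for the action on the domain was used in \cite{MNS} to centre hyperbolic monopoles. Comparing two solutions through a subharmonic function is Donaldson's method \cite{D}, used for monopoles in \cite{J}. The additional ingredient here is that the Higgs field at the origin is the initial slope of a convex function.

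\subsection{A Convexity Lemma}
Write $\av$ for the average over $u\in S^2$.

\begin{lemma}\label{convex}
Let $(\nabla,\phi)$ satisfy \eqref{bog} on a Hermitian bundle of any rank over $\RR^3$, and let $v_0\neq0$ lie in the fibre at the origin. Let $v(r,u)$ solve $(\nabla_r+\phi)v=0$ along each ray, with $v(0,u)=v_0$. Then $M(r)=\av\log|v(r,u)|$ is convex on $[0,\infty)$, and
\[
M'(0)=-\frac{v_0^\dagger\,\phi(\boldsymbol0)\,v_0}{|v_0|^2}.
\]
If $M$ is constant, then $\phi v$ and all covariant derivatives of $v$ are pointwise multiples of $v$ for $r>0$.
\end{lemma}

\begin{proof}
The formula for $M'(0)$ is immediate from the equation. Let $e_1,e_2,e_3=\partial_r$ be a positive orthonormal frame. In a conformal coordinate on $S^2$ there is a coordinate vector field $Z$ proportional to $e_1+ie_2$. By \eqref{bog}, $\nabla_Z$ commutes with $\nabla_r+\phi$. Since $\nabla_Zv$ vanishes at $r=0$, it vanishes everywhere. That is,
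\[
\nabla_{e_2}v=i\nabla_{e_1}v .
\]
The connection Laplacian of the sphere of radius $r$ therefore acts on $v$ as $-iF(e_1,e_2)=\nabla_r\phi$. On the other hand $\nabla_r^2v=\phi^2v-(\nabla_r\phi)v$. The sum of the two is $\phi^2v$. So with $\mathcal L=\partial_r^2+r^{-2}\Delta_{S^2}$,
\begin{align*}
\mathcal L|v|^2&=4|\phi v|^2+4|\nabla_{e_1}v|^2,\\
\big|\,d|v|^2\big|^2&=4(v^\dagger\phi v)^2+4|v^\dagger\nabla_{e_1}v|^2 .
\end{align*}
If $\perp$ denotes the component orthogonal to $v$, these give
\[
\mathcal L\log|v|=\frac{2\,|(\phi v)^\perp|^2+2\,|(\nabla_{e_1}v)^\perp|^2}{|v|^2}\ge0 .
\]
The average of the left side is $M''$, and both remaining claims follow.
\end{proof}

For a monopole let $U(r,u)\in SL(2,\CC)$ be the solution of $(\nabla_r+\phi)U=0$ with $U(0,u)=1$. Since $|\Phi|\le1$, every unit vector $e$ satisfies
\begin{equation}\label{crude}
e^{-r}\le|U(r,u)\,e|\le e^r .
\end{equation}
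For matrices, $|\cdot|$ denotes the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm.

\begin{lemma}\label{compare}
Suppose two monopoles have rational maps $R_1$ and $R_2=gR_1$ at the origin, where $g\in SL(2,\CC)$. Put $G=U_2\,g\,U_1^{-1}$. Then $M_G=\av\log|G|$ is convex and nonincreasing, and
\begin{equation}\label{opnorm}
\av\log\|G(r,\cdot)\|\le\log\|g\|\qquad(r\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The two monopoles induce a solution of \eqref{bog} on the bundle of homomorphisms from the first to the second, with $\phi G=\phi_2G-G\phi_1$. The section $G$ solves the radial equation with initial value $g$. So $M_G$ is convex by Lemma \ref{convex}.

Fix $u$, and choose $a\in R_1(u)$ and $b$ with $\det(a,b)=1$. Then $G$ sends $U_1a,U_1b$ to $U_2ga,U_2gb$, and $\det(U_1a,U_1b)=1$. Hence
\[
|G|\le|U_2ga|\,|U_1b|+|U_2gb|\,|U_1a| .
\]
Both $U_1a$ and $U_2ga$ decay, so $\limsup r^{-1}\log|G|\le0$ along each ray. Also $|G|\le|g|e^{2r}$ by \eqref{crude}. Fatou's lemma gives $\limsup M_G(r)/r\le0$, and a convex function with this property is nonincreasing.

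Finally, $\det G=1$ implies $\|G\|\ge1$ and $|G|^2=2\cosh(2\log\|G\|)$. The function $\log\cosh2t$ is convex and increasing for $t\ge0$. So \eqref{opnorm} follows from $M_G(r)\le M_G(0)$ by Jensen's inequality.
\end{proof}

\subsection{Uniqueness}
Suppose two monopoles have the same pencil and $\phi_1(\boldsymbol0)=\phi_2(\boldsymbol0)=0$. Then $R_2=gR_1$ for some $g\in SL(2,\CC)$. The function $M_G$ is convex and nonincreasing, and $M_G'(0)=0$. It is therefore constant.

By Lemma \ref{convex}, $\phi_2G-G\phi_1$ and the covariant derivatives of $G$ are multiples of $G$. But
\[
\Tr G^{-1}(\phi_2G-G\phi_1)=0,\qquad \Tr G^{-1}\nabla G=d\log\det G=0,
\]
so all these multiples vanish. Thus $G$ is parallel and intertwines $\phi_1$ and $\phi_2$. It is smooth at the origin, being the radial parallel transport of $g$. The unitary factor $G(G^\dagger G)^{-1/2}$ is also a parallel intertwiner, and it is the required gauge equivalence.

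Pulling a monopole back by a rotation $\varrho$ about the origin replaces $R_{\boldsymbol0}$ by $R_{\boldsymbol0}\circ\varrho$. So uniqueness implies the last sentence of Theorem \ref{thmB}.

\subsection{Existence}
Let $R$ be a rational map with the given pencil. For each traceless Hermitian matrix $X$, use Theorem \ref{jarvis} to choose a monopole with rational map $\exp(X)R$. Let $U_X$ be its radial solution and $\phi_X$ the value of its field $\phi$ at the origin. We must find $X$ with $\phi_X=0$. Put
\[
M_X(r;e)=\av\log|U_X(r,u)\,e| .
\]
For a unit vector $e$, Lemma \ref{convex} gives
\begin{equation}\label{tangent}
M_X(r;e)\ge-r\,e^\dagger\phi_Xe,\qquad \lim_{r\to0}\frac{M_X(r;e)}r=-e^\dagger\phi_Xe .
\end{equation}

\emph{The map $X\mapsto\phi_X$ is continuous.} Let $X'\to X$, so that $g=\exp(X')\exp(-X)\to1$. In the notation of Lemma \ref{compare} we have $U_{X'}e=G\,U_Xg^{-1}e$. By \eqref{tangent} and \eqref{opnorm},
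\[
-r\,e^\dagger\phi_{X'}e\le M_{X'}(r;e)\le\log\|g\|+M_X(r;g^{-1}e).
\]
Let $X'\to X$, divide by $r$, and then let $r\to0$. This shows that $\liminf e^\dagger\phi_{X'}e\ge e^\dagger\phi_Xe$. The matrices are traceless, so replacing $e$ by an orthogonal unit vector gives the opposite inequality for the $\limsup$. Continuity follows.

\emph{For large $X$ we have $\Tr X\phi_X>0$.} Any unit vector $f$ lies in $R(u)$ for only finitely many $u$. Hence $M_0(r;f)/r\to1$, by \eqref{crude} and bounded convergence. Since $M_0(\cdot\,;f)$ is convex and vanishes at $0$, once it exceeds $1$ it remains above $1$. By compactness of the unit sphere we may fix $r$ such that $M_0(r;f)>1$ for every unit vector $f$.

Write $X=D(ee^\dagger-ff^\dagger)$, with $e,f$ orthonormal and $D>2r$. Then
\[
G=U_X\exp(X)\,U_0^{-1}=\exp(D)\,(U_Xe)(e^\dagger U_0^{-1})+\exp(-D)\,(U_Xf)(f^\dagger U_0^{-1}).
\]
Because $\det U_0=1$, we have $|e^\dagger U_0^{-1}|=|U_0f|$ and $|f^\dagger U_0^{-1}|=|U_0e|$. With \eqref{crude} this yields
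\[
\|G\|\ge\exp(D)\,|U_Xe|\,|U_0f|\,\big(1-\exp(4r-2D)\big).
\]
Take logarithms and average. By \eqref{opnorm} the left side then becomes at most $D$, and so \eqref{tangent} gives
\[
r\,e^\dagger\phi_Xe\ \ge\ -M_X(r;e)\ \ge\ M_0(r;f)+\log\big(1-\exp(4r-2D)\big).
\]
The right side is positive for all large $D$, uniformly in $e$ and $f$. Hence $\Tr X\phi_X=2D\,e^\dagger\phi_Xe>0$.

We have shown that $X\mapsto\phi_X$ is a continuous vector field on $\RR^3$ which points outwards on a large sphere. By Brouwer's theorem it has a zero. This completes the proof of Theorem \ref{thmB}. \qed

\section{The Higgs Field on the Coordinate Axes}\label{secaxes}

We return to charge $2$. On each coordinate axis \eqref{weyl} splits into two $2\times2$ systems. This was observed in \cite{BPP} for the axis joining the monopoles and in \cite{BE19} for the other two, and there the systems are solved through Lam\'e's equation. We shall instead extract monotonicity directly from them.

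\subsection{The $x_1$ and $x_3$ Axes}

\begin{proposition}\label{monotone}
Let $j=1$ or $3$. At the point with coordinate $t$ on the $x_j$-axis, $\phi=\diag(h_j(t),-h_j(t))$ in a suitable gauge, where $h_j$ is smooth and even. Moreover:
\begin{enumerate}[(i)]
\item $dh_j/dt>0$ for $t>0$, and $h_j(t)\to1$ as $t\to\infty$;
\item $h_1(0)<0<h_3(0)$ if $k>0$, while $h_1(0)=h_3(0)=0$ if $k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{j,l\}=\{1,3\}$, and put $f=f_j$ and $g=f_l-f_2$. Then $f>0$, and $g>0$ by \eqref{fsq}. Nahm's equations give $\dot g=-fg$. Write $\check\alpha(z)=\alpha(-z)$. Substitution shows that
\begin{equation}\label{v12}
v_1=(\beta+\alpha\sigma_j)\,\sigma_l,\qquad v_2=\check\beta\,\sigma_j-\check\alpha
\end{equation}
both solve \eqref{weyl} provided that
\begin{equation}\label{system}
\dot\alpha=-\tfrac12(f+g)\,\alpha+t\beta,\qquad \dot\beta=-\tfrac12(f-g)\,\beta+t\alpha .
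\end{equation}

At $z=-1+\xi$ we have $f=1/\xi+O(\xi)$ and $g=2/\xi+O(\xi)$, so the exponents of \eqref{system} are $-3/2$ and $1/2$. Take the real Frobenius solution with the larger exponent,
\[
\beta=\xi^{1/2}\big(1+O(\xi^2)\big),\qquad \alpha=\xi^{1/2}\big(\tfrac13t\xi+O(\xi^3)\big).
\]
At $z=1-\xi$ we have $f=1/\xi+O(\xi)$ and $g=O(\xi)$, so $\xi^{-1/2}(\alpha,\beta)$ solves a regular system there. Thus $(1-z^2)^{-1/2}(\alpha,\beta)$ is analytic and nowhere zero for $(z,t)\in[-1,1]\times\RR$.

The solutions \eqref{v12} are therefore square-integrable. They are pointwise orthogonal and have equal norms. With $\rho=\alpha^2+\beta^2$ we obtain $\phi=\diag(h_j,-h_j)$, where
\[
h_j(t)=\int_{-1}^1z\rho\,dz\Big/\int_{-1}^1\rho\,dz .
\]
This function is even, because \eqref{system} is invariant under $(\alpha,t)\mapsto(-\alpha,-t)$.

(i) Let $t>0$ and introduce the Pr\"ufer angle $\theta$ by
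\[
(\alpha,\beta)=\sqrt\rho\,\big(\sin\tfrac12\theta,\ \cos\tfrac12\theta\big).
\]
With $\Gamma=g\cos\theta+2t\sin\theta$, the system \eqref{system} becomes
\[
\dot\theta=2t\cos\theta-g\sin\theta,\qquad \partial_z\log\rho=\Gamma-f .
\]
Near $z=-1$ we have $\theta=\frac23t\xi+O(\xi^3)$, so $\theta$, $\dot\theta$ and $\partial_t\theta$ are positive there. Since $\dot\theta>0$ when $\theta=0$ and $\dot\theta<0$ when $\theta=\pi/2$,
\begin{equation}\label{angle}
0<\theta<\pi/2\qquad(-1<z<1).
\end{equation}
Differentiating the equation for $\theta$ in $z$ and in $t$ gives
\[
(\partial_z+\Gamma)\,\dot\theta=fg\sin\theta>0,\qquad (\partial_z+\Gamma)\,\partial_t\theta=2\cos\theta>0 .
\]
So $\dot\theta$ and $\partial_t\theta$ remain positive on the whole interval. Consequently
\[
\partial_z\partial_t\log\rho=\partial_t\Gamma=2\sin\theta+\dot\theta\,\partial_t\theta>0 .
\]
Thus $\ell=\partial_t\log\rho$ is strictly increasing in $z$, and
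\[
\frac{dh_j}{dt}=\frac{\iint(z-z')\big(\ell(z)-\ell(z')\big)\rho(z)\rho(z')\,dz\,dz'}{2\big(\int\rho\,dz\big)^2}>0 .
\]
Since $|h_j|=|\Phi|$ is at most $1$ and tends to $1$, the increasing function $h_j$ tends to $+1$.

(ii) At $t=0$ we have $\alpha=0$ and $\partial_z\log\rho=g-f$. Therefore
\[
\partial_z\log(\rho/\check\rho)=2(f_l-f_j).
\]
It follows that, for $z>0$, the difference $\rho(z)-\rho(-z)$ has the sign of $f_l-f_j$. So does $h_j(0)$. By \eqref{fsq}, $f_1>f_3$ when $k>0$ and $f_1=f_3$ when $k=0$.
\end{proof}

We also need the transverse derivatives. The following is proved in Appendix \ref{apprank}.

\begin{proposition}\label{rank}
At every point of the $x_1$-axis other than the origin, $\nabla_1\Phi$, $\nabla_2\Phi$ and $\nabla_3\Phi$ are linearly independent.
\end{proposition}

\subsection{The $x_2$ Axis}

\begin{lemma}\label{x2}
Let $\varrho$ be the half-turn about the $x_2$-axis. For every $\bx$ on this axis, $R_{\bx}\circ\varrho=R_{\bx}$.
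\end{lemma}

\begin{proof}
The map $v\mapsto-\sigma_2v\sigma_2$ is unitary and commutes with multiplication by $z$. It carries solutions of \eqref{weyl} at any point $\bx$ to solutions at $\varrho\bx$. It therefore lifts $\varrho$ to a symmetry of $(A,\Phi)$, and this lift takes decaying solutions to decaying solutions.

On the $x_2$-axis, \eqref{weyl} preserves the span of $\sigma_1$ and $\sigma_3$. On this span the singular part of the equation is scalar, with exponent $1/2$ at each endpoint. All solutions with values in the span are thus square-integrable, and they make up the whole two-dimensional fibre. The lift is the identity on the span, which proves the lemma.
\end{proof}

\section{Zeros of the Higgs Field}\label{seczeros}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that $\Phi(\bx)=0$. The map $R_{\bx}$ has degree $2$, so it has two distinct critical points $u_1,u_2\in S^2$. In a coordinate which puts them at $0$ and $\infty$, it is the squaring map followed by a M\"obius transformation. Its pencil is therefore determined by the unordered pair $\{u_1,u_2\}$.

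Choose a half-turn $\varrho$, about an axis through $\bx$, which exchanges $u_1$ and $u_2$. It preserves the pencil. By Theorem \ref{thmB} it is a symmetry of the monopole, and hence of the spectral curve. Now \eqref{curve} can be written
\[
\eta^2=K^2\big(y_1^2+k'^2y_3^2\big).
\]
A proper Euclidean motion acts by rotating $\by$ and adding a linear form in $\by$ to $\eta$. There is no term linear in $\eta$, so a motion preserving the curve fixes the origin. It also preserves the quadratic form $\diag(1,0,k'^2)$ modulo multiples of $\by\cdot\by=0$. Since rotations preserve the trace, it preserves the form itself.

The axis of $\varrho$ is thus a principal axis of $\diag(1,0,k'^2)$. If $k>0$ it is a coordinate axis. If $k=0$ it is either the $x_2$-axis or a line through the origin in the plane $x_2=0$. In the latter case the axial symmetry allows us to take it to be the $x_1$-axis.

The axis of $\varrho$ cannot be the $x_2$-axis. If it were, Lemma \ref{x2} would give $R_{\bx}\circ\varrho=R_{\bx}$. But a M\"obius transformation that leaves the squaring map unchanged fixes both critical points, whereas $\varrho$ exchanges them.

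So $\bx$ lies on the $x_1$-axis or the $x_3$-axis, and Proposition \ref{monotone} applies. If $k=0$, both $h_1$ and $h_3$ vanish only at $t=0$. This proves (ii).

If $k>0$, then $h_3$ is everywhere positive. The function $h_1$ increases strictly on $[0,\infty)$ from a negative value to the limit $1$, so it has exactly one positive zero $t_0$. The zeros of $\Phi$ are therefore precisely $(\pm t_0,0,0)$. They are nondegenerate by Proposition \ref{rank}, so each has index $\pm1$. The two indices add up to the degree of $\Phi$ at infinity, which has absolute value $2$. Hence both have the sign of that degree. This proves (i).
\end{proof}

In particular the zero found numerically in \cite{BE19} exists for every $k\in(0,1)$, and it and its mirror image are the only ones. The plots there also indicate that $t_0<kK/2$; we have not proved this inequality. For $n\ge3$ a general pencil has no rotational symmetry, and Theorem \ref{thmB} does not by itself bound the number of zeros.

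\appendix

\section{Unitary Frames and the Gauge Field}\label{appgauge}

\subsection{Proof of Theorem \ref{fields}(c)}
If $a$ is a linear combination of the components of $s$, then $\tilde a$ is the same combination of the components of $\tilde s$. It is unique because the divisor $p=0$ has degree $2n>n$.

Let $\zeta$ be a zero of $p$, and let $\hat\zeta=-1/\bar\zeta$, which is also a zero. By Theorem \ref{hitchin}(iii) and (iv),
\[
|m(\zeta)|\,|s(\zeta)|=|\tilde s(\zeta)|=|\lambda|\,|\zeta|^n\,|s(\hat\zeta)| .
\]
Multiplying this by the same identity at $\hat\zeta$ gives $|m(\zeta)m(\hat\zeta)|=|\lambda|^2$; the case $\zeta\in\{0,\infty\}$ follows by continuity in $\bx$. The product is thus constant, and scaling $\Lambda$ to make it $1$ gives $|\lambda|=1$.

Given $a\ne0$, choose an $SU(2)$ frame in which $s=(a_0,b_0)^T$ and $a=\varepsilon a_0$ with $\varepsilon>0$. Then $\tilde a=-\varepsilon\lambda b_0^\star$, and so
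\[
b=\tilde a^\star=(-1)^{n+1}\varepsilon\bar\lambda\,b_0 .
\]
Therefore $(a,b)/\sqrt{\omega(a,b)}$ differs from $(a_0,b_0)$ by a diagonal matrix of determinant $1$ whose entries have equal modulus. Such a matrix lies in $SU(2)$. \qed

\subsection{Proof of Theorem \ref{fields}(d)}
The entries of $Y$ are smooth everywhere, so it suffices to work on $\Omega$. Put $\nu=\fc(\zeta^{2n-1})$. Taking $q=\zeta^{n-1}$ in \eqref{swap} shows that the second column of $Y$ is
\[
v=\tilde s_n/p_{2n}-\nu s_n .
\]
Hence $\det Y=1$. The coefficient $p_{2n}$ is a polynomial in $\bar w$ alone. The coefficients of $\zeta^{n+1}$ in \eqref{lax} give
\[
\nabla_ws_n=\nabla_w\tilde s_n=0,\qquad (\nabla_3-\phi)s_n=-s_n,\qquad (\nabla_3-\phi)\tilde s_n=\tilde s_n .
\]
From \eqref{deriv}, the function $m/p$ is annihilated by $\partial_3+2\zeta\partial_w+2$ and by $2\partial_{\bar w}-\zeta\partial_3+2\zeta$. Multiplying by $\zeta^{2n-2}$ and applying $\oint$, we get
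\[
-\partial_w\nu=\kappa+\tfrac12\partial_3\kappa,\qquad 2\nu-\partial_3\nu=-2\partial_{\bar w}\kappa .
\]
It follows that
\[
\nabla_wv=(\kappa+\tfrac12\partial_3\kappa)\,s_n,\qquad (\nabla_3-\phi)v=v-2(\partial_{\bar w}\kappa)\,s_n .
\]
Together with the equations for $s_n$, these determine $\nabla_wY$ and $(\nabla_3-\phi)Y$. Solving for $A_w$ and $A_3$ gives the stated formulae. \qed

\section{Proof of Proposition \ref{rank}}\label{apprank}

By symmetry we may take $\bx=(t,0,0)$ with $t>0$. Nahm's equations give
\[
\mathcal D\mathcal D^*v=-\ddot v+v\sum_j\big(x_j+\tfrac12f_j\sigma_j\big)^2 .
\]
Let $\mathcal G$ be the inverse of this operator with Dirichlet conditions. It commutes with left multiplication by $\sigma_j$. For a family of solutions $v$ we have $\mathcal D\,\partial_jv=\sigma_jv$, so the part of $\partial_jv$ orthogonal to $\ker\mathcal D$ is $\mathcal D^*\mathcal G\sigma_jv$. Since also $\mathcal D(zv)=v$, we recover the standard formula \cite{N,H83}
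\begin{equation}\label{curv}
(\nabla_j\phi)_{ab}=2\,\langle v_a,\sigma_j\mathcal Gv_b\rangle
\end{equation}
in an orthonormal basis.

Take $v_1,v_2$ from \eqref{v12} with $j=1$ and $l=3$. Their common norm contributes only a positive factor to \eqref{curv}, and we omit it. Put $\pi_\pm=\frac12(1\pm\sigma_1)$ and $q_\pm=\beta\mp\alpha$. By \eqref{angle} we have $0<q_+<q_-$, and
\[
v_1=\sigma_3\,(q_+\pi_++q_-\pi_-),\qquad v_2=\check q_+\pi_+-\check q_-\pi_- .
\]
Thus $\mathcal Gv_2=u_+\pi_+-u_-\pi_-$, where the functions $u_\pm$ vanish at $z=\pm1$ and satisfy
\[
-\ddot u_\pm+V_\pm u_\pm=\check q_\pm,\qquad V_\pm=\big(t\pm\tfrac12f_1\big)^2+\tfrac14\big(f_2^2+f_3^2\big)>0 .
\]
The maximum principle gives $u_+>0$. Moreover
\[
\Big(-\frac{d^2}{dz^2}+V_-\Big)(u_--u_+)=\check q_--\check q_++2tf_1u_+>0,
\]
so $u_->u_+$. The integrals $I_\pm=\int q_\pm u_\pm\,dz$ therefore satisfy $0<I_+<I_-$. Now \eqref{curv} gives
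\[
(\nabla_1\phi)_{12}=0,\qquad (\nabla_2\phi)_{12}=-2i\,(I_++I_-),\qquad (\nabla_3\phi)_{12}=2\,(I_+-I_-).
\]
The last two entries are nonzero, one imaginary and one real. So in any real linear relation among the $\nabla_j\phi$, the coefficients of $\nabla_2\phi$ and $\nabla_3\phi$ vanish. Finally $\nabla_1\phi\ne0$, because $(\nabla_1\phi)_{11}=dh_1/dt>0$ by Proposition \ref{monotone}. \qed

\end{document}
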